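\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[text={16.5cm,24cm}]{geometry}

\def\ZZ{{\mathbb Z}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lO}{\mathsf{O}}
\newcommand{\lR}{\mathsf{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\begin{document}

\title{On which graphs the sages win with three colors:\\ a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sage stands at each vertex of a graph and wears a hat of one of three colors.
He sees only the hats of his neighbors and has to name the color of his own.
Kokhas and Latyshev found all graphs on which the sages can make sure that somebody is right.
Their proof uses strategies found and checked by computer, and Szczechla's theorem on cycles.
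We give a short proof that assumes no earlier result and can be checked by hand.
The computer strategies are replaced by one simple rule for the sages of degree two.
\end{abstract}

\section{Introduction}

The ``Hats'' game is played on a finite simple graph $G$ whose vertices are called sages.
An adversary chooses a \emph{hat placement}, that is, a color $c_v\in\{0,1,2\}$ for every
sage~$v$. Each sage then names a color. His answer is a function $f_v$, fixed in advance,
of the colors of his neighbors. These functions together form a \emph{strategy}.
A placement is \emph{disproving} if every sage names a color different from his own.
The sages \emph{win} on $G$ if some strategy has no disproving placement, and otherwise
they \emph{lose}. A win on a subgraph is clearly a win on the whole graph.

Let us recall what is known. The sages lose on trees (Butler, Hajiaghayi, Kleinberg and
Leighton~\cite{BHKL}). They win on the cycle $C_n$ exactly when $n=4$ or $3\mid n$
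(Szczechla~\cite{Sz}). Building on these two theorems, Kokhas and Latyshev~\cite{KL}
obtained the complete answer.

\begin{mainthm}
Let $G$ be connected. The sages lose on $G$ if and only if $G$ has no cycle, or has
exactly one cycle and the length $n$ of this cycle satisfies $n\ge5$, $3\nmid n$.
\end{mainthm}

The main task in~\cite{KL} is to win on a graph with two cycles. For cycles that meet,
this is done by three families of strategies, which were found by a SAT solver and checked
with powers of $9\times9$ matrices and tensor contractions.
McInnis~\cite[Section~4.1.1]{McI} removed the computation for cycles with at most one
common vertex, using the constructors of Kokhas, Latyshev and Retinsky~\cite{KLR};
see also~\cite{CMSK}. He states that he could not simplify the remaining case, in which
two vertices are joined by three disjoint paths. We know of no earlier proof of this case
without a computer.

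Our main contribution is such a proof (Lemma~\ref{lem:theta}). The inner sages of the three
paths, with one exception, all follow the same rule. The two branch vertices need four and
three lines of instructions, and the verification has two cases. The same tools settle the
other graphs with two cycles in a few lines.

In the second section we treat cycles. The ideas there are Szczechla's; we give a condensed
form of his argument, so that no part of the difficulty is left in a citation.
In the third section we show how the sages on a path can produce hints for its ends.
In the fourth section we combine these hints and prove the theorem.

\section{The 3-vertex model and the game on a cycle}

\subsection{Chains and levels}

Fix a strategy $f$ on $C_n$ and number the sages by residues modulo $n$.
The \emph{3-vertex model}~\cite{Sz,KL} has a \emph{layer} of three \emph{nodes} for each sage,
one node for each color, and an \emph{arc} from every node of layer $i$ to every node of
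layer $i+1$. A directed walk is a \emph{chain} if $f_i(a,c)\ne b$ whenever it passes
consecutively through nodes $a,b,c$ of layers $i-1,i,i+1$.
If two arcs $e,e'$ form a chain, then $e'$ is a \emph{successor} of $e$, and $e$ is a
\emph{predecessor} of~$e'$. A disproving placement is the same thing as a
\emph{closed chain}: a chain of $n$ arcs whose first arc is a successor of its last.

Let $r(e)$ be the number of successors of $e$, and $l(e)$ the number of its predecessors.
For any $a$ and $c$, exactly two colors differ from $f_i(a,c)$. Hence at every node $p$
\begin{equation}\label{eq:six}
  \sum_{e\text{ leaves }p} r(e)=6,\qquad \sum_{e\text{ enters }p} l(e)=6.
\end{equation}
We call $r(e)$ the \emph{level} of $e$. A node is \emph{flat} if all six arcs at it have
level~2. It is \emph{graded} if the entering arcs have levels $1,2,3$ and so do the
leaving arcs.

\begin{lemma}\label{lem:levels}
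Let $f$ be a winning strategy on $C_n$, $n\ge5$. Then the following hold.
\begin{itemize}
\item[(a)] $l(e)+r(e)=4$ for every arc; in particular, all levels lie in $\{1,2,3\}$.
\item[(b)] The level does not increase along a chain.
\item[(c)] Every node is flat or graded. The successors of an arc of level $j$ entering a
graded node are exactly the leaving arcs of level at most $j$.
\item[(d)] All layers contain the same number of graded nodes.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that a chain with at most $n-1$ nodes, first arc $e$ and last arc $e'$ satisfies
\begin{equation}\label{eq:four}
  l(e)+r(e')\le4.
\end{equation}
If not, we may assume by symmetry that $l(e)=3$ and $r(e')\ge2$.
Two successors of $e'$ leave the same node, so by~\eqref{eq:six} their levels add up to at
least~3, and one of them has level at least~2. We can therefore prolong the chain, keeping
$r\ge2$ on its last arc, until it gives colors to all sages but one, say $v$.
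Every color of $v$ makes the first sage of the chain wrong, and at least two colors of $v$
make the last sage wrong. One of these two differs from the answer of~$v$.
This gives a disproving placement, and the claim follows.

By~\eqref{eq:six}, the average of $l+r$ over the nine arcs between two layers is~4.
So~\eqref{eq:four} for single arcs gives~(a). For a chain of two arcs it now reads
$r(e')\le4-l(e)=r(e)$, which is~(b).

By (a) and~\eqref{eq:six}, the levels of the arcs entering a node add up to~6, as do the
levels of the arcs leaving it. So each of these triples is $2,2,2$ or $1,2,3$.
By~(b), an entering arc of level~1 has a successor of level~1, and a leaving arc of level~3
has a predecessor of level~3. Thus the two triples are the same.
An arc of level $j$ has $j$ successors, none of level above $j$, and this completes~(c).
Finally, the arcs of level~1 match the graded nodes of one layer with those of the next,
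which gives~(d).
\end{proof}

\subsection{Losing and winning cycles}

\begin{lemma}\label{lem:losecycle}
If $n\ge5$ and $3\nmid n$, then the sages lose on $C_n$.
\end{lemma}

\begin{proof}
Suppose that $f$ wins, and let $g$ be the number of graded nodes in a layer.
For each value of $g$ we find a closed chain.

\smallskip
\emph{Case $g=0$.} Every arc has two successors and two predecessors. In particular, if two
arcs enter the same node, each of the three leaving arcs is a successor of at least one of them.
Take a chain of $n-4$ arcs. Prolonging it backward by two arcs, we can reach four different
first arcs. Prolonging it forward by two arcs, we reach four different arcs, at most two of
which enter any one node. A node entered by one of them provides two successors, and a node
entered by two provides three. So three forward steps reach at least six different last arcs.
The prolonged chain has $n+1$ arcs, so its first and last arcs lie between the same two layers.
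Since $4+6>9$, they can be chosen equal.

\smallskip
\emph{Case $g=1$.} The arcs of level~1 form a closed chain, by Lemma~\ref{lem:levels}(c).

\smallskip
\emph{Case $g=2$.} Write $\circ$ for the flat node of a layer and $\bullet$ for either of its
graded nodes. Every walk ${\circ}{\bullet}{\circ}$ has levels $2,2$ and is a chain by
Lemma~\ref{lem:levels}(c). So a sage who sees two flat nodes names his own flat node, and
${\circ}{\circ}{\circ}$ is not a chain. As an arc ${\circ}{\circ}$ has two successors and two
predecessors, all walks ${\circ}{\circ}{\bullet}$ and ${\bullet}{\circ}{\circ}$ are chains.
An arc ${\bullet}{\circ}$ has two successors, so it can be continued to a graded node.
Hence for every odd $k\ge3$ an alternating chain
${\circ}{\bullet}{\circ}\cdots{\bullet}{\circ}$ with $k$ nodes starts in any given layer,
and such chains can be placed one after another.
For odd $n$, one of them with $n$ nodes closes up. For even $n$, take two of them, with $3$
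and $n-3$ nodes.

\smallskip
\emph{Case $g=3$.} The arcs of each level form a perfect matching between consecutive layers.
Cut the cycle open into layers $0,\dots,n$, where layer $n$ is a second copy of layer~0.
Label the nodes of each of these layers by $\ZZ_3$ so that arcs of level~2 preserve the label.
From layer $i-1$ to layer~$i$, the arcs of level~1 then add some $\varepsilon_i=\pm1$ to the
label, and those of level~3 add $-\varepsilon_i$.
Suppose that $\varepsilon_{i+1}=-\varepsilon_i$. The walks with labels
$(0,\varepsilon_i,\varepsilon_i)$ and $(0,0,\varepsilon_i)$ in layers $i-1,i,i+1$ have levels
$1,2$ and $2,3$, so neither is a chain. Then sage $i$ names two colors at once, which is absurd.
So all $\varepsilon_i$ are equal. The three walks of constant level that start at label~0 of
layer~0 end at labels $n$, $0$, $-n$ of layer $n$, in some order.
These labels are distinct in $\ZZ_3$, so one of the walks returns to its starting node.
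It is a closed chain by Lemma~\ref{lem:levels}(c).
\end{proof}

\begin{lemma}\label{lem:wincycle}
If $n=4$ or $3\mid n$, then the sages win on $C_n$.
\end{lemma}

\begin{proof}
We compute modulo~3. For $n=4$ let the colors be $a,b,c,d$ in cyclic order, and put
$p=a-b-d$, $q=c-b+d$. The four sages name, respectively, the colors that make
\[
  p,\qquad p+q=a+b+c,\qquad q,\qquad p-q=a-c+d
\]
vanish. If $p$ and $q$ are both nonzero, then $p=\pm q$, so somebody is right.

Let $3\mid n$. Define $d_i\in\{0,1,2\}$ by $d_i\equiv c_{i+1}-c_i$ for $1\le i<n$ and
$d_0=d_n\equiv c_1-c_n+1$, so that $d_1+\dots+d_n\equiv1$.
Sage $i$ knows the residue of $d_{i-1}+d_i$, and his three possible colors give the three pairs
$(d_{i-1},d_i)$ with this sum. The pairs $(1,0)$, $(2,0)$, $(2,1)$ have different sums, so
exactly one of his colors gives $d_{i-1}>d_i$. He names that color.
If all are wrong, then $d_0\le d_1\le\dots\le d_n=d_0$, and the sum of $d_1,\dots,d_n$ is
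$nd_0\equiv0$, a contradiction.
\end{proof}

\section{Hints produced by a path}

\subsection{The pointer rule}

Consider a path $v_0v_1\dots v_{m+1}$ of length $m+1$. We allow $v_0=v_{m+1}$, in which case
it is a cycle. Rename the three colors of each inner sage $\lL$, $\lR$, $\lO$; one may read
them as ``points left'', ``points right'' and ``points nowhere''.
The color of $v_0$ is converted into a letter $\lR$ or $\lO$, and the color of $v_{m+1}$ into a
letter $\lL$ or $\lO$, in a way agreed beforehand.
A hat placement thus gives a word $x_0x_1\dots x_{m+1}$.
The \emph{pointer rule} tells an inner sage $v_t$ to name
\[
  \begin{cases}
    \lL & \text{if } x_{t-1}=\lR,\\
    \lO & \text{if } x_{t-1}\ne\lR \text{ and } x_{t+1}=\lL,\\
    \lR & \text{if } x_{t-1}\ne\lR \text{ and } x_{t+1}\ne\lL.
  \end{cases}
\]
Up to the names of the colors, this is the matrix $\mathbf S$ that appears
in~\cite[Lemma~7]{KL}. Instead of computing matrix powers, we look at what the letters
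$x_1$ and $x_m$ tell the two end sages.

\begin{lemma}\label{lem:pointer}
Let $m\ge1$, and let all inner sages follow the pointer rule and be wrong.
\begin{itemize}
\item[(a)] If $x_0=\lR$, then $x_1\ne\lL$.
\item[(b)] If $x_0=\lO$ and $x_m\ne\lL$, then $x_m=\lR\iff x_{m+1}=\lL$.
\item[(c)] If $x_0=\lO$ and $x_1\ne\lL$, then $x_m\ne\lL$.
\item[(d)] If some inner letter is $\lR$, then $x_0x_1=\lR\lR$ or $x_mx_{m+1}=\lR\lL$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v_t$ is wrong, for $1\le t\le m$ we have
\begin{gather}
  x_{t-1}=\lR\ \Longrightarrow\ x_t\ne\lL, \label{eq:p1}\\
  x_{t-1}\ne\lR,\ x_t\ne\lL\ \Longrightarrow\ (x_t=\lR\iff x_{t+1}=\lL). \label{eq:p2}
\end{gather}
Part (a) is~\eqref{eq:p1} for $t=1$. An inner letter $x_t=\lR$ that is not preceded by $\lR$ is
followed by $\lL$, by~\eqref{eq:p2}, and then~\eqref{eq:p1} forces $t=m$.
So every inner $\lR$ is preceded by $\lR$, except possibly in a final pair $\lR\lL$.
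This proves~(d). It also shows that if $x_0=\lO$, then none of $x_0,\dots,x_{m-1}$ is $\lR$.
Now~\eqref{eq:p2} for $t=m$ is~(b). For $t<m$ it says that $x_t\ne\lL$ implies
$x_{t+1}\ne\lL$, which gives~(c).
\end{proof}

\subsection{Reliable hints}

By part~(b), the letter $x_m$ tells the truth about $v_{m+1}$ provided that $x_0=\lO$.
On a long path we can remove this proviso by changing the behavior of one sage.
The resulting pair $v_{m-1},v_m$ is modeled on a pair of sages in the
constructor~\cite[Theorem~3.8]{KLR}.

\begin{lemma}\label{lem:reliable}
Let $i$ be a color, and let a path of length at least $4$ lead from $B$ to $A$ (possibly $A=B$).
Denote by $y_B$ and $y_A$ the letters of its first and last inner sages.
The inner sages have a strategy such that, whenever they are all wrong,
\begin{itemize}
\item[(Y1)] $y_B=\lL$ implies $c_B=i$;
\item[(Y2)] $y_A=\lR$ implies $c_A=i$, and $y_A=\lO$ implies $c_A\ne i$;
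\item[(Y3)] $c_B=i$ implies that $y_B=\lL$ or $y_A\ne\lL$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x_0=\lO$ iff $c_B=i$, and $x_{m+1}=\lL$ iff $c_A=i$. Use the pointer rule, except that
$v_{m-1}$ names $\lR$ whenever $x_m\ne\lL$.
As $m\ge3$, the rule of $v_1$ is unchanged, and~\eqref{eq:p1} for $t=1$ gives~(Y1).
If $x_m\ne\lL$, then $x_{m-1}\ne\lR$ because $v_{m-1}$ is wrong, and~\eqref{eq:p2} for $t=m$
gives~(Y2). If (Y3) failed, we would have $x_0=\lO$, $x_1\ne\lL$ and $x_m=\lL$.
In such a placement everybody answers by the pointer rule, which contradicts
Lemma~\ref{lem:pointer}(c).
\end{proof}

\begin{corollary}\label{cor:cycle}
Let $A$ lie on a cycle of length at least $4$, and let $i$ be a color. The other sages of the
cycle can play so that, whenever they are all wrong, $A$ can tell whether $c_A=i$.
\end{corollary}

\begin{proof}
Take $B=A$. By (Y1)--(Y3), $c_A=i$ if and only if $y_B=\lL$ or $y_A=\lR$, and $A$ sees both letters.
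\end{proof}

\subsection{The game on a connecting path}

The next lemma refines the passing of a hint along a path (\cite[Lemma~10]{KL},
\cite[Corollary~3.1.2]{KLR}). Let a path of any length $m+1\ge1$ lead from $B$ to $A\ne B$.
Suppose that $A$ and $B$, from what they see, have chosen \emph{reserve colors}
$u_A,u_B\in\{1,2\}$. Put $x_0=\lR$ iff $c_B=0$, and $x_{m+1}=\lL$ iff $c_A=0$.
The inner sages follow the pointer rule, and the \emph{standard answers} of the ends are
\[
  A:\ \begin{cases}0&\text{if }x_m=\lR,\\ u_A&\text{otherwise,}\end{cases}
  \qquad\qquad
  B:\ \begin{cases}0&\text{if }x_1\ne\lL,\\ u_B&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:connect}
If in some placement $A$ and $B$ give the standard answers and all sages of the path are wrong, then
\begin{equation}\label{eq:connect}
  c_B\ne0,\qquad c_A\ne u_A,\qquad (c_A,c_B)\ne(0,u_B).
\end{equation}
\end{lemma}

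\begin{proof}
Suppose that $c_B=0$. Then $x_0=\lR$, and $x_1=\lL$ because $B$ is wrong.
By Lemma~\ref{lem:pointer}(a) we have $m=0$. But then $c_A=0$ and $A$ names~0.
So $c_B\ne0$ and $x_0=\lO$.

Suppose that $c_A=u_A$. Then $x_{m+1}=\lO$, so $x_m\ne\lR$, by Lemma~\ref{lem:pointer}(b) or
because $m=0$. Hence $A$ names $u_A$ and is right.

Suppose that $(c_A,c_B)=(0,u_B)$. Then $x_{m+1}=\lL$, while $x_1\ne\lL$ because $B$ is wrong.
So $m\ge1$, and Lemma~\ref{lem:pointer}(c),(b) gives $x_m=\lR$. Hence $A$ names 0 and is right.
\end{proof}

\section{The game on an arbitrary graph}

We first consider three special situations. The first lemma and its argument are known; see
\cite[Corollary~16.1]{KL} and \cite[Theorem~1.8]{ABST}.

\begin{lemma}\label{lem:leaf}
If the sages win on $G$ and $B$ is a leaf of $G$, then they win on $G-B$.
\end{lemma}

\begin{proof}
Let $A$ be the neighbor of $B$. All sages of $G-B$ other than $A$ keep their strategies.
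Fix the colors that $A$ sees in $G-B$. Call a color $a$ \emph{dangerous} if some placement on
$G-B$ with these colors and with $c_A=a$ makes every sage other than $A$ wrong.
Suppose that two different colors $a,a'$ are dangerous. Give $B$ a color different from $f_B(a)$
and $f_B(a')$. The answer of $A$ on $G$ is now determined, and it differs from $a$ or from $a'$.
This yields a disproving placement on~$G$. So at most one color is dangerous, and the sages win
on $G-B$ if $A$ names it whenever it exists.
\end{proof}

The proof of the second lemma follows the plan of~\cite[Proposition~4.1.5]{McI}.

\begin{lemma}\label{lem:twocycles}
If a connected graph contains two cycles with at most one common vertex, then the sages win.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wincycle} we may assume that neither cycle is a triangle.
If the cycles share a vertex $A$, apply Corollary~\ref{cor:cycle} with $i=1$ to one of them and
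with $i=2$ to the other. Either somebody else is right, or $A$ learns his color.

If they are disjoint, take a shortest path between them, with ends $A$ and $B$.
Apply Corollary~\ref{cor:cycle} with $i=1$ to both cycles. Each of $A$ and $B$ takes the reserve
color 1 if his cycle tells him that his color is~1, and takes 2 otherwise. Both give the standard
answers on the path. In a disproving placement $u_A=c_A$ unless $c_A=0$, and $u_B=c_B$ unless
$c_B=0$. This contradicts~\eqref{eq:connect}.
\end{proof}

\begin{lemma}\label{lem:theta}
If two vertices $A$ and $B$ are joined by three internally disjoint paths, then the sages win.
\end{lemma}

\begin{proof}
At most one of the paths is a single edge. If all three lengths are at most~3, then either they
are $1,2,3$, or two of them equal 2, or two of them equal~3. The graph then contains $C_3$, $C_4$
or $C_6$, and Lemma~\ref{lem:wincycle} applies.
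Otherwise call the paths $X$, $Y$, $Z$ so that $Y$ has length at least 4 and $Z$ has length at least~2.

The inner sages play as follows. The path $X$, directed from $B$ to $A$, is the connecting path of
Lemma~\ref{lem:connect}. On $Y$, directed from $B$ to $A$, they use Lemma~\ref{lem:reliable} with
$i=1$. On $Z$, directed \emph{from $A$ to $B$}, they use the pointer rule, where the letter of $A$
is $\lR$ iff $c_A=2$, and the letter of $B$ is $\lL$ iff $c_B=2$.
Let $z_A$ and $z_B$ be the letters of the neighbors of $A$ and $B$ on $Z$ (these neighbors may coincide).
When the inner sages of $Z$ are all wrong, the four parts of Lemma~\ref{lem:pointer} give:
\begin{itemize}
\item[(Z1)] $z_A=\lL$ implies $c_A\ne2$;
\item[(Z2)] if $c_A\ne2$ and $z_B=\lO$, then $c_B\ne2$;
\item[(Z3)] if $c_A\ne2$ and $z_B=\lL$, then $z_A=\lL$;
\item[(Z4)] if $z_A=\lR$ or $z_B=\lR$, then $(z_A,c_A)=(\lR,2)$ or $(z_B,c_B)=(\lR,2)$.
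\end{itemize}
Each of $A$ and $B$ obeys the first of his lines that applies.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Line & Condition & Answer\\ \hline
A1 & $y_A=\lR$ & 1\\
A2 & $y_A=\lO$ and $z_A=\lL$ & 0\\
A3 & $z_A=\lR$ & 2\\
A4 & otherwise & standard on $X$, with $u_A=1$ if $z_A=\lL$, \ $u_A=2$ if $z_A=\lO$\\ \hline
B1 & $y_B=\lL$ & 1\\
B2 & $z_B=\lR$ & 2\\
B3 & otherwise & standard on $X$, with $u_B=1$ if $z_B=\lO$, \ $u_B=2$ if $z_B=\lL$\\ \hline
\end{tabular}
\end{center}

Suppose that there is a disproving placement. By (Y1), (Y2) and (Z1), lines A1, A2 and B1 could
only give correct answers, so none of them applies. By (Z4), if A3 or B2 applied, then one of
$A$, $B$ would be right. Hence $z_A,z_B\in\{\lL,\lO\}$, both sages give the standard answers,
and~\eqref{eq:connect} holds. In particular $c_B\ne0$.
Also $c_A\ne2$, since otherwise (Z1) gives $z_A=\lO$ and $u_A=2=c_A$. Two cases remain.

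1) $c_B=2$. Then $z_B=\lL$ by (Z2), and $z_A=\lL$ by (Z3). So $u_B=2$ and $u_A=1$.
As $c_A\ne u_A$, we get $c_A=0$.

2) $c_B=1$. Since B1 and A1 do not apply, (Y3) gives $y_A=\lO$. So $c_A\ne1$ by (Y2), that is, $c_A=0$.
Since A2 does not apply, $z_A=\lO$. Then $z_B=\lO$ by (Z3), and $u_B=1$.

In both cases $(c_A,c_B)=(0,u_B)$, contrary to~\eqref{eq:connect}.
\end{proof}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Let $G$ be connected. The sages lose on $G$ if and only if $G$ has no cycle, or has
exactly one cycle and the length $n$ of this cycle satisfies $n\ge5$, $3\nmid n$.
\end{theorem}

\begin{proof}
Suppose that $G$ has at most one cycle. Deleting leaves one at a time reduces $G$ to a single
vertex or to its cycle, and by Lemma~\ref{lem:leaf} this does not change the outcome.
A single sage loses, and the cycles are settled by Lemmas~\ref{lem:losecycle} and~\ref{lem:wincycle}.

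Suppose that $G$ has two different cycles $C$ and $C'$. If they have at most one common vertex,
the sages win by Lemma~\ref{lem:twocycles}. Otherwise take an edge of $C'$ that is not in $C$, and
extend it along $C'$ in both directions until each end first meets~$C$. The two ends are distinct,
because the cycles have at least two common vertices. They are joined by this path and by the two
parts into which they cut $C$, so the sages win by Lemma~\ref{lem:theta}.
\end{proof}

\end{document}
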